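\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\RR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{rmq}{Remark}

\title{Dense surface groups and cubulated hyperbolic groups in full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
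We prove that the fundamental group of the closed orientable surface of genus
$g\geq2$ embeds densely in the full group of an ergodic measure-preserving
equivalence relation if and only if the relation has cost less than $2g-1$.

We also prove that every non-elementary cubulated hyperbolic group without
nontrivial finite normal subgroups embeds densely in the full group of every
ergodic relation whose cost is close enough to $1$. In particular, every closed
hyperbolic $3$-manifold group has an invariant random subgroup which is almost
surely maximal and of infinite index.

Both results come from one construction: we reglue an induced action along a
hyperplane, and recover density from the powers of a single element.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,\mu)$ be a standard atomless probability space. By an \textbf{ergodic
relation} we mean an ergodic measure-preserving equivalence relation $\RR$ on
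$X$ with countable classes. Its \textbf{full group} $[\RR]$ consists of the
measure-preserving transformations whose graph lies in $\RR$. It is a Polish
group for the bi-invariant metric $d_u(T,U)=\mu(\{x:Tx\neq Ux\})$.

A countable dense subgroup of $[\RR]$ generates $\RR$, and its action is very
far from being free. It is \emph{totally non-free}, meaning that almost every
point is determined by its stabilizer \cite[Prop.~2.4]{LM18}, and it is highly
transitive on almost every orbit \cite{EG}. Dense embeddings thus produce
invariant random subgroups (IRSs), that is, conjugation-invariant probability
measures on the space of subgroups, and these remember $\RR$.

For the free group $\mathbb F_m$ the picture is complete. Bowen showed that
every ergodic relation of cost less than $m$ comes from an IRS of $\mathbb F_m$
\cite{Bow}. Le Ma\^itre showed that its full group is topologically generated
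by $m$ elements \cite{LM14}, and then that it contains a dense copy of
$\mathbb F_m$ \cite{LM18}. Carderi, Gaboriau and Le Ma\^itre made the support
of the resulting IRS as large as possible \cite{CGL}. By Gaboriau's results
\cite{Gab}, the bound on the cost is optimal.

These constructions choose the generators one at a time, which cannot be done
in the presence of relators. This leaves the following problem, a part of
Vershik's programme of describing the totally non-free actions of a given group
\cite{Ver}.

\begin{qu}\label{qu}
Does a surface group, or a closed hyperbolic $3$-manifold group, embed densely
in a full group? If so, in which ones?
\end{qu}

\subsection{Earlier work I: dense subgroups of other groups}

The analogous questions for other ambient groups are well studied. Dense surface
subgroups of Lie groups and of compact groups were constructed in \cite{BGSS}.
Dense subgroups of the infinite symmetric group are the highly transitive
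permutation groups. They include surface groups \cite{Kit} and, more generally,
all countable acylindrically hyperbolic groups without nontrivial finite normal
subgroups \cite{HO}. Question~\ref{qu} asks for a measured version of these last
results. Their proofs build a single infinite orbit and do not provide an
invariant probability measure.

\subsection{Earlier work II: invariant random subgroups}

Every non-elementary hyperbolic group has a continuum of atomless ergodic IRSs
\cite{BGK}. These are found inside proper normal subgroups, so they do not come
from dense embeddings. The same holds for an IRS induced from a proper subgroup
of finite index, since its action preserves a finite partition.

One can also pull back from a free quotient. The genus $g$ surface group
$\Gamma_g$ surjects onto $\mathbb F_g$, and onto no free group of larger rank.
This gives non-injective homomorphisms $\Gamma_g\to[\RR]$ with dense image when
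$\Cost(\RR)<g$. It gives nothing for a $3$-manifold group with finite
abelianization. We know of no earlier dense embedding of a one-ended hyperbolic
group in a full group.

\subsection{Statement of the main results}

As in \cite{LM18}, an ergodic action of $\Gamma$ is \textbf{highly faithful} if
for every finite $\Phi\subseteq\Gamma\setminus\{1\}$, the points moved by all
the elements of $\Phi$ form a set of positive measure. It is \textbf{amenable
onto almost every orbit} if almost every orbit contains a F\o lner sequence.

\begin{thm}\label{thm:surface}
Let $g\geq2$, let $\Gamma_g$ be the fundamental group of the closed orientable
surface of genus $g$, and let $\RR$ be an ergodic relation. The following are
equivalent:
\begin{enumerate}[(1)]
\item $\Cost(\RR)<2g-1$;
\item $[\RR]$ contains a dense copy of $\Gamma_g$ whose action is highly
faithful and amenable onto almost every orbit;
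\item $\RR$ is generated by a non-free action of $\Gamma_g$.
\end{enumerate}
\end{thm}

A group is \textbf{cubulated} if it acts properly and cocompactly on a CAT(0)
cube complex. Closed hyperbolic $3$-manifold groups are cubulated \cite{KM,BW}.

\begin{thm}\label{thm:cube}
For a cubulated hyperbolic group $\Gamma$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Gamma$ is non-elementary and has no nontrivial finite normal subgroup;
\item there is $c>1$ such that for every ergodic relation $\RR$ of cost less
than $c$, the group $[\RR]$ contains a dense copy of $\Gamma$ whose action is
highly faithful and amenable onto almost every orbit;
\item $\Gamma$ embeds densely in the full group of some ergodic relation.
\end{enumerate}
\end{thm}

We do not determine the best constant $c$ in this generality. The cubulation
hypothesis cannot simply be dropped, because a Kazhdan group cannot generate the
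hyperfinite ergodic relation, which has cost $1$.

\begin{cor}
Let $\Gamma$ and $\RR$ be as in item (2) of either theorem. Then $\RR$ is
isomorphic to the conjugacy relation of an ergodic IRS of $\Gamma$ which is
almost surely core-free, co-amenable and co-highly transitive. In particular,
this IRS is concentrated on maximal subgroups of infinite index.
\end{cor}
\begin{proof}
Push $\mu$ forward by the stabilizer map. By density, this map is essentially
injective \cite[Prop.~2.4]{LM18} and the action on almost every orbit is highly
transitive \cite{EG}, hence primitive. The other two properties restate
faithfulness and amenability on the orbits.
\end{proof}

The main idea comes from Le Ma\^itre's paper \cite{LM18}. There, finite actions
are planted on small disjoint sets to make the action faithful. Density survives
because suitable powers of a generator erase what has been planted and keep what
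is needed for generation. We apply this to an action induced from a finite index
subgroup, with the generator replaced by an element which acts on only one sheet
of the induced space. To plant finite actions without violating the relators, we
cut and reglue along a hyperplane. This operation is modelled on the composition
of coset diagrams of Higman and Conder (see \cite{Eve}), and on the hybrid
manifolds used to build IRSs in \cite{7s}.

Section~\ref{sec:prelim} collects the results that we use.
Section~\ref{sec:reglue} contains the regluing construction and a general
criterion for dense embeddings. Section~\ref{sec:cuts} builds the data required
by this criterion in a cubulated hyperbolic group. The two theorems are proved
in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Full groups}

Null sets are ignored throughout. Let $\RR$ be an ergodic relation. If
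$Y\subseteq X$ has positive measure, $\RR_Y$ is the restriction of $\RR$ to $Y$,
and we view $[\RR_Y]$ as the subgroup of $[\RR]$ supported in $Y$.

We use the following standard facts, for which see \cite[Sections 3 and 4]{Kec}.
Any two sets of equal measure are related by a partial isomorphism with graph in
$\RR$. Hence two involutions in $[\RR]$ whose supports have equal measure are
conjugate. The group $[\RR]$ is simple and generated by involutions, and there
is a universal constant $k$ such that each of its elements is a product of $k$
commutators.

The \textbf{cost} of $\RR$ is the infimum, over the graphings that generate
$\RR$, of the total measure of their domains. A graphing of finite cost which
attains the infimum is a treeing \cite[Prop.~I.11]{Gab}. With the normalized
measure on $Y$, we have \cite[Prop.~II.6]{Gab}
\begin{equation}\label{eq:cost}
\Cost(\RR_Y)=1+\frac{\Cost(\RR)-1}{\mu(Y)}.
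\end{equation}

\begin{thm}[\cite{LM18,CGL}]\label{thm:free}
Let $F$ be a free group of finite rank $m\geq2$ and suppose that
$\Cost(\RR)<m$. There is an injective homomorphism $\theta:F\to[\RR]$ with dense
image such that, for every finite $E\subseteq[F,F]$, the points fixed by
$\theta(E)$ form a set of positive measure.
\end{thm}

Indeed, the main theorem of \cite{CGL} gives a homomorphism with dense image
whose IRS has every infinite index subgroup in its support. We apply this to the
subgroups $\{1\}$ and $[F,F]$.

\begin{lem}\label{lem:spread}
Let $G\leq[\RR]$ be closed and let $\mu(Y)>0$. Suppose that the elements of $G$
which preserve $Y$ restrict to a dense subgroup of $[\RR_Y]$. If there are
nontrivial $V_n\in[\RR_Y]$ with $d_u(V_n,G)/\mu(\supp V_n)\to0$, then
$[\RR_Y]\leq G$.
\end{lem}
\begin{proof}
The function $\ell(V)=d_u(V,G)$ on $[\RR_Y]$ is continuous, symmetric and
subadditive. It is invariant under conjugation by a dense subgroup of $[\RR_Y]$,
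hence by all of $[\RR_Y]$.

Let $V\in[\RR_Y]$ have support of measure $s>0$. A maximal set $A$ with
$A\cap VA=\emptyset$ has measure at least $s/3$. If $U$ is an involution
supported in $A$, then $VUV\inv U$ is an involution whose support is twice as
large, and $\ell(VUV\inv U)\leq2\ell(V)$. By conjugation, $\ell\leq2\ell(V)$ on
all involutions with support of measure at most $2s/3$. Any involution is a
product of at most $3/s$ such involutions, so $\ell\leq6\ell(V)/s$ on all
involutions. Taking $V=V_n$ shows that $G$ contains all the involutions of
$[\RR_Y]$.
\end{proof}

The next lemma is essentially in \cite[Section 3.1]{CGL}.

\begin{lem}\label{lem:blocks}
Let $\rho:\Gamma\to[\RR]$ be a homomorphism such that the closure $G$ of its
image contains $[\RR_Y]$, where $\mu(Y)>0$. Suppose that every equivariant map
from $X$ to a finite $\Gamma$-set which is constant on $Y$ is constant. Then
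$G=[\RR]$.
\end{lem}
\begin{proof}
By \cite[Thm.~4.7]{KT}, the full group of a join of countably many relations is
topologically generated by their full groups. So there is a set $B\supseteq Y$
of maximal measure with $[\RR_B]\leq G$. By the same theorem and ergodicity, a
translate $\rho(\gamma)B$ which meets $B$ must equal $B$. The translates of $B$,
together with the complement of their union, thus form a finite invariant
partition. The hypothesis gives $B=X$.
\end{proof}

\subsection{Cube complexes}

Let $\Sigma$ be a CAT(0) cube complex. The hyperplane bounding a half-space $h$
is written $\partial h$, and the opposite half-space is $h^*$. Two hyperplanes
\textbf{cross} if they are distinct and intersect. Two edge paths with the same
endpoints differ by backtracks and moves across squares. A geodesic edge path
crosses exactly the hyperplanes that separate its endpoints, once each. Two
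vertices adjacent to a hyperplane $H$, on the same side of it, are joined by a
path which only crosses hyperplanes that cross $H$.

For a proper cocompact action, the stabilizer of a hyperplane acts cocompactly
on it. It is therefore finitely generated, and quasiconvex if the group is
hyperbolic.

\begin{thm}[\cite{Ago,HW,Min}]\label{thm:sep}
Let $\Gamma$ be a cubulated hyperbolic group. If $A,B\leq\Gamma$ are quasiconvex
and $q\in\Gamma$, then $AqB$ is closed in the profinite topology. In particular,
quasiconvex subgroups are separable.
\end{thm}

An automorphism $\gamma$ \textbf{skewers} $h$ if $\gamma h\subsetneq h$.

\begin{thm}[\cite{HT,CS}]\label{thm:ess}
Every cubulated group $\Gamma$ acts properly and cocompactly on a CAT(0) cube
complex in which every half-space $h$ is skewered by an element of $\Gamma$, and
by an element of $\Stab(H')$ whenever $H'$ crosses $\partial h$.
\end{thm}

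Here \cite{HT} provides an essential and hyperplane-essential action (see also
\cite[Prop.~B]{FH}), and \cite[Prop.~3.2]{CS} provides the skewering elements.
An element of $\Stab(H')$ which skewers $h\cap H'$ also skewers $h$, because
three pairwise crossing hyperplanes have a common point.

\section{Regluing an action along a hyperplane}\label{sec:reglue}

In this section a countable group $\Gamma$ acts on a CAT(0) cube complex
$\Sigma$, not necessarily properly. We fix a hyperplane $H$, an edge $oo'$ dual
to $H$ and a finite index subgroup $K\leq\Gamma$. Set
\[
C=\Stab_K(H),\qquad \mathcal S=\{\gamma\in\Gamma:\gamma H\cap H\neq\emptyset\}.
\]
Let $\Sigma^\circ$ be the set of vertices that no $K$-translate of $H$ separates
from $o$, and let $K^\circ$ be its stabilizer in $K$.

\begin{df}
The pair $(K,H)$ is a \textbf{cut} if $K\cap\mathcal S=C$ and there is $t\in K$
with $t\inv o'\in\Sigma^\circ$. A \textbf{piece} is a finite transitive
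$\Gamma$-set $P$ with a base point $p$ such that $\Stab(p)\cap\mathcal S=C$.
\end{df}

The reader may think of $H/C$ as an embedded non-separating hypersurface in
$\Sigma/K$, and of a piece as another finite cover in which the same
hypersurface embeds.

For $\gamma\in\Gamma$, let $\Delta(\gamma)$ be a set of representatives for the
cosets $\delta C$ such that $\delta H$ separates $o$ from $\gamma\inv o$. This
set is finite, since $C$ has finite index in $\Stab(H)$. Note that
$\Delta(\gamma)\cap K=\emptyset$ when $\gamma\in K^\circ$.

\subsection{The reglued action}

Let $\alpha:\Gamma\to[\RR]$ be a homomorphism. Let $D\subseteq X$ be a Borel set
fixed pointwise by $\alpha(C)$ and such that
\begin{equation}\label{eq:handle}
\alpha(\gamma)D\cap D=\emptyset\quad\text{for all }\gamma\in\mathcal S\setminus C.
\end{equation}
Let $\sigma\in[\RR]$ be an involution supported in $D$. The involution
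$\sigma_\delta=\alpha(\delta)\sigma\alpha(\delta)\inv$ depends only on
$\delta C$. By \eqref{eq:handle}, the sets $\alpha(\delta)D$ and
$\alpha(\delta')D$ are disjoint when $\delta H$ meets $\delta'H$ and
$\delta C\neq\delta'C$. For each hyperplane $H'$ we can thus define
\[
\tau(H')=\prod_{\delta C\,:\,\delta H=H'}\sigma_\delta .
\]
Its square is the identity, and $\tau(H')$ commutes with $\tau(H'')$ when $H'$
crosses $H''$. So if a path from a vertex $v$ to a vertex $w$ crosses
$H_1,\dots,H_r$ in this order, the product $\tau_{w,v}=\tau(H_r)\cdots\tau(H_1)$
depends only on $v$ and $w$. We have $\tau_{u,w}\tau_{w,v}=\tau_{u,v}$ and
$\alpha(\gamma)\tau_{w,v}\alpha(\gamma)\inv=\tau_{\gamma w,\gamma v}$. It
follows that
\[
\rho(\gamma)=\tau_{o,\gamma o}\,\alpha(\gamma)=\alpha(\gamma)\,\tau_{\gamma\inv o,o}
\]
defines a homomorphism $\rho:\Gamma\to[\RR]$, the \textbf{reglued action}.
Taking a geodesic path, we see that
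\begin{equation}\label{eq:local}
\alpha(\gamma)\inv\rho(\gamma)\ \text{ is a product of the }\sigma_\delta,\ \delta\in\Delta(\gamma).
\end{equation}

If $f$ is a $\rho$-equivariant map from $X$ to a finite $\Gamma$-set, we write
$f_v=f\circ\tau_{o,v}$. The formulas above give
\begin{equation}\label{eq:equiv}
f_{\gamma v}\circ\alpha(\gamma)=\gamma\cdot f_v.
\end{equation}

\begin{lem}\label{lem:unglue}
If such a map $f$ is constant on $D$, then it is $\alpha$-equivariant.
\end{lem}
\begin{proof}
The map $\tau(H)$ agrees with $\sigma$ on $D$, and $\tau(H')$ fixes $D$
pointwise when $H'$ crosses $H$. So if $v$ is adjacent to $H$, then $\tau_{o,v}$
preserves $D$. Hence $f_v$ is constant on $D$ and $f_v\circ\sigma=f_v$. By
\eqref{eq:equiv}, $f_v\circ\sigma_\delta=f_v$ whenever $v$ is adjacent to
$\delta H$. Therefore $f_{v'}=f_v\circ\tau(H')=f_v$ for every edge $vv'$, where
$H'$ is the dual hyperplane. Thus $f_v=f$ for all $v$, and \eqref{eq:equiv} is
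the desired equivariance.
\end{proof}

\subsection{A criterion for dense embeddings}

\begin{thm}\label{thm:criterion}
Let $(K,H)$ be a cut and let $\Lambda\leq K$ be a finite index normal subgroup
of $\Gamma$. Let $\RR$ be an ergodic relation, let $Y\subseteq X$ satisfy
$0<\mu(Y)<1/[\Gamma:K]$, and let $\beta:K\to[\RR_Y]$ be a homomorphism. Assume
the following.
\begin{enumerate}[(a)]
\item $\beta(C)$ is trivial and $\beta(K^\circ)$ is dense in $[\RR_Y]$.
\item There is $\gamma_0\in\Lambda$ such that $\beta(\gamma_0)$ has infinite
order and $\beta(q\inv\gamma_0q)=1$ for all $q\in\Gamma\setminus K$. Moreover,
for all $y$ in some positive measure set $Y_0\subseteq Y$, the map
$\beta(\gamma_0)$ fixes $\beta(\delta)y$ for every
$\delta\in\Delta(\gamma_0)\cap K$.
\item There is a piece on which $\Lambda$ acts transitively.
\item For every finite $\Phi\subseteq\Gamma\setminus\{1\}$, there are pieces
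with arbitrarily many points that are moved by all the elements of $\Phi$.
\end{enumerate}
Then $[\RR]$ contains a dense copy of $\Gamma$ whose action is highly faithful
and amenable onto almost every orbit.
\end{thm}
\begin{proof}
Let $\widetilde Y=\Gamma\times_KY$ be the induced $\Gamma$-space. It consists of
$[\Gamma:K]$ disjoint translates of $Y$, and an element outside $K$ moves $Y$
off itself. By (b), $\gamma_0$ acts trivially on $\widetilde Y\setminus Y$.

Write $\Delta=\Delta(\gamma_0)$. For $y\in Y_0$, the element $\gamma_0$ fixes
the finite set $\Delta y\subseteq\widetilde Y$ pointwise. We shrink $Y_0$ so
that $\mu(Y_0)<\mu(Y)$ and the sets $\Delta y$, $y\in Y_0$, are pairwise
disjoint. This is possible because a transformation which is not the identity on
a set moves some positive measure subset of it off itself. It suffices to apply
this successively to the finitely many $\beta(\delta'^{-1}\delta)$ with
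$\delta,\delta'\in\Delta$ and $\delta'^{-1}\delta\in K$.

We now choose pieces $(P_j,p_j)_{j\geq0}$. Using (d), take $P_0$ with
$\abs{P_0}\geq2/\mu(Y_0)$. Take $P_1$ as in (c). Let $(\Phi_j)_{j\geq2}$ be an
increasing exhaustion of $\Gamma\setminus\{1\}$ by finite sets. For $j\geq2$,
take $P_j$ with more than $j+\sum_{\gamma\in\Phi_j}\abs{\Delta(\gamma)}$ points
moved by all the elements of $\Phi_j$. Set
\[
M_n=\Bigl(\abs\Delta+\max_{j\leq n}\abs{P_j}\Bigr)!,\qquad
V_n=\beta(\gamma_0)^{M_n},\qquad s_n=\mu(\supp V_n)>0 .
\]
Let $\eta=1-[\Gamma:K]\mu(Y)>0$. For $j\geq1$, choose $u_j>0$ such that
\begin{equation}\label{eq:small}
(\abs\Delta+\abs{P_j})\,u_j\leq2^{-j}\min\bigl(\eta/2,\ \mu(Y_0)/2,\ s_0,\dots,s_{j-1}\bigr).
\end{equation}
Define $u_0$ by $\sum_{j\geq0}\abs{P_j}u_j=\eta$. Then
$0<u_0\leq\mu(Y_0)/2$, so we can choose disjoint sets $U_j\subseteq Y_0$ with
$\mu(U_j)=u_j$.

The space $\widetilde Y\sqcup\bigsqcup_{j\geq0}(P_j\times U_j)$ has total
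measure $1$ and is made of copies of subsets of $Y$. We identify it with $X$,
keeping $Y$ in place and realizing the other copies by partial isomorphisms with
graph in $\RR$. Letting $\Gamma$ act on the first coordinate of each
$P_j\times U_j$, we obtain a homomorphism $\alpha:\Gamma\to[\RR]$.

Let $\sigma$ exchange $y$ and $(p_j,y)$ for all $j$ and all $y\in U_j$, and let
$D$ be its support. Then $\alpha(C)$ fixes $D$ pointwise, and \eqref{eq:handle}
follows from the definitions of a cut and of a piece. Let $\rho$ be the reglued
action and let $G$ be the closure of $\rho(\Gamma)$. Observe that
\begin{equation}\label{eq:fixY}
\sigma_\delta\text{ fixes $Y$ pointwise when }\delta\notin K.
\end{equation}

\begin{claim}
The group $G$ contains $[\RR_Y]$.
\end{claim}
\begin{proof}
For $y\in U_j$, let $Z_y=\Delta y\sqcup(P_j\times\{y\})$. These finite sets are
pairwise disjoint. Each is invariant under $\alpha(\gamma_0)$ and under
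$\sigma_\delta$ for $\delta\in\Delta$, hence under $\rho(\gamma_0)$ by
\eqref{eq:local}. Extend $\beta(\gamma_0)$ by the identity outside $Y$. It is
trivial on every $Z_y$, and it agrees with $\rho(\gamma_0)$ outside their union.

If $y\in U_j$ with $j\leq n$, then $\rho(\gamma_0)^{M_n}$ is trivial on $Z_y$.
So by \eqref{eq:small},
\[
d_u\bigl(\rho(\gamma_0)^{M_n},V_n\bigr)\leq\sum_{j>n}(\abs\Delta+\abs{P_j})\,u_j\leq2^{-n}s_n .
\]
By \eqref{eq:local} and \eqref{eq:fixY}, for $\gamma\in K^\circ$ the map
$\rho(\gamma)$ preserves $Y$ and restricts to $\beta(\gamma)$ on it. The claim
now follows from (a) and Lemma~\ref{lem:spread}.
\end{proof}

\begin{claim}
The group $G$ is equal to $[\RR]$.
\end{claim}
\begin{proof}
Let $f$ be a $\rho$-equivariant map to a finite $\Gamma$-set, with constant
value $b$ on $Y$. By Lemma~\ref{lem:blocks}, it suffices to show that $f$ is
constant.

Let $t\in K$ be such that $v=t\inv o'\in\Sigma^\circ$. By \eqref{eq:fixY},
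$f_v=b$ on $Y$. By \eqref{eq:equiv}, $f_{o'}=t\cdot b$ on $Y$. On the other
hand, $f_{o'}=f\circ\tau(H)$ agrees with $f\circ\sigma$ on $Y$. Evaluating on
$Y\setminus D$, which has positive measure, gives $t\cdot b=b$. Evaluating on
$Y\cap D$ then shows that $f=b$ on all of $D$.

By Lemma~\ref{lem:unglue}, $f$ is $\alpha$-equivariant. As $\alpha(K)$ preserves
$Y$, the group $\Lambda\leq K$ fixes $b$. Since $\Lambda$ is transitive on
$P_1$, we get $f=b$ on $P_1\times U_1$. This set is $\alpha(\Gamma)$-invariant,
so $\Gamma$ fixes $b$. Every $\alpha$-orbit meets $Y\cup D$, so $f=b$
everywhere.
\end{proof}

It remains to check the last two properties. By \eqref{eq:local}, $\rho(\gamma)$
agrees with $\alpha(\gamma)$ at $(p,y)\in P_j\times U_j$ unless
$p\in\Delta(\gamma)p_j$. So for $j\geq2$ there is $p\in P_j$ such that every
point of $\{p\}\times U_j$ is moved by all of $\rho(\Phi_j)$. Hence $\rho$ is
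highly faithful, and in particular injective.

For the same reason, the set $A=P_j\times\{y\}$ satisfies
$\abs{\rho(\gamma)A\mathbin{\triangle}A}\leq2\abs{\Delta(\gamma)}$, while
$\abs{P_j}\to\infty$. By density the $\rho$-orbits are the $\RR$-classes, and by
ergodicity almost every class contains such a set for each $j$. These sets form
a F\o lner sequence.
\end{proof}

In our applications, condition (d) comes for free.

\begin{lem}\label{lem:faithful}
Let $(K,H)$ be a cut. Suppose that $\Gamma$ is non-elementary hyperbolic with no
nontrivial finite normal subgroup, and that $C$ is quasiconvex, separable and of
infinite index. Then (d) holds.
\end{lem}
\begin{proof}
Let $\Phi\subseteq\Gamma\setminus\{1\}$ be finite. Each nontrivial element of
$\Gamma$ has a nowhere dense fixed set in $\partial\Gamma$ (see \cite{AD}), and
the limit set of $C$ is a proper closed subset. Pairs of fixed points of
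infinite order elements are dense in $\partial\Gamma\times\partial\Gamma$. So
there is such an element $\lambda$ whose attracting point is moved by all the
elements of $\Phi$ and whose repelling point is not in the limit set of $C$.

For $\gamma\in\Phi$, the sequence $\lambda^{-n}\gamma\lambda^n$ converges to the
repelling point. Hence $q\inv\Phi q\cap C=\emptyset$ for some $q=\lambda^n$. By
separability there is a finite index subgroup $K_1$ with $C\leq K_1\leq K$ and
$q\inv\Phi q\cap K_1=\emptyset$. There are also subgroups $C\leq K_2\leq K_1$ of
arbitrarily large finite index. Then $\Gamma/K_2$ is a piece, and its
$[K_1:K_2]$ points above $qK_1$ are moved by all the elements of $\Phi$.
\end{proof}

\section{Cuts in cubulated hyperbolic groups}\label{sec:cuts}

In this section $\Gamma$ is a non-elementary cubulated hyperbolic group, acting
on a complex $\Sigma$ given by Theorem~\ref{thm:ess}. Our goal is the following.

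\begin{prop}\label{prop:cut}
There are a cut $(K,H)$, a finite index normal subgroup $\Lambda$ of $\Gamma$
contained in $K$, and a homomorphism $\psi$ from $K$ onto a free group $F$ of
finite rank at least $2$, such that:
\begin{enumerate}[(1)]
\item $\psi(C)$ is trivial and $\psi(K^\circ)=\psi(\Lambda)=F$;
\item $\psi(K\cap q\inv Cq)$ has infinite index in $F$ for every $q\in\Gamma$;
\item the group
$N=\{\lambda\in\Lambda:\psi(q\inv\lambda q)=1\text{ for all }q\in\Gamma\setminus K\}$
has nontrivial image under $\psi$.
\end{enumerate}
\end{prop}

\subsection{Cohomology classes of hyperplanes}

Let $\Lambda\leq\Gamma$ have finite index and let $h$ be a half-space. For
$\lambda\in\Lambda$, take an edge path from a vertex $v$ to $\lambda v$. Let
$c_{\Lambda h}(\lambda)$ be the number of times it enters a half-space of the
orbit $\Lambda h$, minus the number of times it leaves one. This depends on
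neither $v$ nor the path, and defines a homomorphism
$c_{\Lambda h}:\Lambda\to\Z$.

If $\Lambda$ is normal, $\Gamma$ acts on $H^1(\Lambda;\Q)$ through
$\Gamma/\Lambda$ by $(q\cdot c)(\lambda)=c(q\inv\lambda q)$, and
$q\cdot c_{\Lambda h}=c_{\Lambda qh}$. We say that a property holds for
\textbf{deep} $\Lambda$ if it holds for all finite index normal subgroups
contained in some fixed finite index subgroup.

\begin{lem}\label{lem:deep}
Given two hyperplanes $H,H'$ which do not cross, no $\Lambda$-translate of $H$
crosses $H'$ when $\Lambda$ is deep. Moreover, the following hold for deep
$\Lambda$.
\begin{enumerate}[(i)]
\item No element of $\Lambda$ swaps the two sides of a hyperplane, and no two
hyperplanes in the same $\Lambda$-orbit cross.
\item For every half-space $h$, the class $c_{\Lambda h}$ is nonzero. It
vanishes on $\Stab_\Lambda(H')$ if and only if no $\Lambda$-translate of
$\partial h$ crosses $H'$.
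\end{enumerate}
\end{lem}
\begin{proof}
By cocompactness, the elements $q$ such that $qH$ crosses $H'$ form finitely
many double cosets of $\Stab(H')$ and $\Stab(H)$. This set does not contain $1$
and is closed by Theorem~\ref{thm:sep}, so deep subgroups avoid it. Similarly,
they avoid $\{q:qh=h^*\}$, which is empty or a coset of $\Stab(h)$. As there are
finitely many orbits of hyperplanes, this proves the first assertion and (i).

Suppose that $\gamma$ skewers $h$. We claim that for deep $\Lambda$, the class
$c_{\Lambda h}$ does not vanish on $\Lambda\cap\langle\gamma\rangle$. By (i) and
\cite{Hag}, after replacing $\gamma$ by a power we may assume that it translates
along a geodesic edge path. Orient this axis in the direction of translation,
and let $\mathcal P$ be the set of half-spaces that it enters. Then
$h\in\mathcal P$, $h^*\notin\mathcal P$, and $\mathcal P$ consists of finitely
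many $\langle\gamma\rangle$-orbits. So $\{q:qh^*\in\mathcal P\}$ is a finite
union of double cosets of $\langle\gamma\rangle$ and $\Stab(h)$ which does not
contain $1$, and deep $\Lambda$ avoid it. For such $\Lambda$, the axis enters
$h$ and never leaves a member of $\Lambda h$. Hence $c_{\Lambda h}(\gamma^j)>0$
whenever $j>0$ and $\gamma^j\in\Lambda$.

Apply this to the skewering elements of Theorem~\ref{thm:ess}, for
representatives of the finitely many orbits of half-spaces $h$ and of crossing
pairs $(h,H')$. This gives $c_{\Lambda h}\neq0$ and the ``only if'' part of
(ii). For the ``if'' part, compute $c_{\Lambda h}$ on $\Stab_\Lambda(H')$ with
paths which only cross hyperplanes that cross $H'$.
\end{proof}

A $\Lambda$-invariant family of pairwise non-crossing hyperplanes has a dual
tree $\mathcal T$. If $\Lambda$ acts on it without inversions, then $\Lambda$
surjects onto $\pi_1(\mathcal T/\Lambda)$, with kernel generated by the vertex
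stabilizers. This identifies $H^1(\mathcal T/\Lambda;\Q)$ with the span of the
classes $c_{\Lambda h}$, for $\partial h$ in the family. An edge of
$\mathcal T/\Lambda$ is non-separating exactly when its class is nonzero.

\begin{lem}\label{lem:family}
There are a finite index normal subgroup $\Lambda$ satisfying (i) and (ii), and
a $\Lambda$-invariant family $\mathcal A$ of pairwise non-crossing hyperplanes,
such that the span $W_0$ of the classes $c_{\Lambda h}$,
$\partial h\in\mathcal A$, has the following properties.
\begin{enumerate}[(1)]
\item For every hyperplane $H'$, the classes in $W_0$ which vanish on
$\Stab_\Lambda(H')$ form a space of dimension at least $3$.
\item No element of $\Gamma$ acts as $-1$ on $W_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a finite index normal subgroup $\Lambda_0$ so that (i) and (ii) hold for
all finite index normal subgroups of $\Gamma$ contained in it. Let
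$\mathcal A=\Lambda_0H_0$ for some hyperplane $H_0$, and let $\mathcal T_0$ be
the dual tree.

First, no hyperplane $H'$ crosses all the members of $\mathcal A$. Otherwise,
all its $\Lambda_0$-translates would too. Take $\gamma,\delta\in\Lambda_0$
skewering sides of $H_0$ and $H'$ respectively. Since hyperplanes are convex,
there would be a geodesic quadrilateral with consecutive sides in $H_0$, $H'$,
$\gamma^nH_0$ and $\delta^nH'$. For large $n$, both pairs of opposite sides
would be far apart, contradicting the hyperbolicity of $\Sigma$.

Next, $\mathcal T_0/\Lambda_0$ is a single loop by (ii), so $\Lambda_0$ is
transitive on the vertices of $\mathcal T_0$. This tree is not a line.
Otherwise $\Stab_{\Lambda_0}(H_0)$ would be a normal quasiconvex subgroup of
infinite index in $\Lambda_0$, hence finite, and $\Gamma$ would be elementary.
So every vertex has valence at least $3$.

By Lemma~\ref{lem:deep} and the separability of half-space stabilizers, there is
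a finite index normal subgroup $\Lambda_1$ of $\Gamma$, contained in
$\Lambda_0$, such that:
\begin{itemize}
\item every hyperplane $H'$ is crossed by no member of some $\Lambda_1$-orbit in
$\mathcal A$;
\item every vertex of $\Theta_1=\mathcal T_0/\Lambda_1$ has valence at least $3$.
\end{itemize}
Indeed, by normality it suffices to treat one hyperplane $H'$ in each of the
finitely many $\Lambda_0$-orbits, and three edges at one vertex. The graph
$\Theta_1$ has rank at least $2$ and no separating edge. Let $\Lambda$ be a
finite index normal subgroup of $\Gamma$ contained in the kernel of
$\Lambda_1\to H_1(\Theta_1;\Z/3)$.

Given $H'$, let $e$ be the edge of $\Theta_1$ provided by the first item. Choose
$c\in H^1(\Theta_1;\Z)$ whose reduction modulo $3$ is nontrivial on
$\pi_1(\Theta_1\setminus e)$. In the associated cyclic cover of degree $3$, the
complement of the three lifts of $e$ is connected. Their classes therefore
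restrict to three linearly independent elements of $W_0$. These vanish on
$\Stab_\Lambda(H')$, which proves (1).

An element $\lambda\in\Lambda_1$ permutes these three classes cyclically,
according to the value of $c(\lambda)$ modulo $3$. Suppose that $q$ acts as $-1$
on $W_0$. Since $W_0$ is $\Lambda_1$-invariant, $q\inv\lambda q$ and $\lambda$
act in the same way on it. But $c$ restricts to an element of $W_0$, so
$q\cdot c=-c$ on $\Lambda$, and hence on $\Lambda_1$. Thus
$c(q\inv\lambda q)=-c(\lambda)$. Taking $c(\lambda)\not\equiv0$ modulo $3$ gives
a contradiction, which proves (2).
\end{proof}

\subsection{Construction of the cut}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Take $\Lambda$ and $\mathcal A$ from Lemma~\ref{lem:family}. Let
$\mathcal H\supseteq\mathcal A$ be a maximal $\Lambda$-invariant family of
pairwise non-crossing hyperplanes. Let $W\supseteq W_0$ be the span of its
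classes, and let $n=\dim W\geq3$.

The family $\mathcal H$ can be read off from $W$. Indeed, if
$c_{\Lambda h}\in W$, then $c_{\Lambda h}$ vanishes on $\Stab_\Lambda(H')$ for
all $H'\in\mathcal H$. By (ii), no $\Lambda$-translate of $\partial h$ crosses a
member of $\mathcal H$. By (i) and maximality, $\partial h\in\mathcal H$.

Let $K\geq\Lambda$ be the group of elements which act trivially on $W$. By the
previous paragraph, $K$ preserves $\mathcal H$. It acts without inversions on
the dual tree $\mathcal T$, because
$c_{\Lambda h^*}=-c_{\Lambda h}\neq c_{\Lambda h}$. Let $\Theta=\mathcal T/K$
and let $\varphi:K\to\pi_1(\Theta)$ be the natural surjection.

For $\partial h\in\mathcal H$, the restriction of $c_{Kh}$ to $\Lambda$ is a
positive multiple of $c_{\Lambda h}$. So $H^1(\Theta;\Q)$ is identified with
$W$, and $\Theta$ has rank $n$ and no separating edge. The group
$\varphi(\Lambda)$ has finite index in $\pi_1(\Theta)$, and it is a quotient of
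$\pi_1(\mathcal T/\Lambda)$, which also has rank $n$. By Schreier's formula,
$\varphi(\Lambda)=\pi_1(\Theta)$.

Fix $H\in\mathcal H$, with image $e$ in $\Theta$. The $K$-translates of $H$ do
not cross, and $e$ is non-separating, so $(K,H)$ is a cut. We have
$\varphi(C)=\{1\}$ and
\[
\pi_1(\Theta)=F*\langle z\rangle,\qquad\text{where }F=\pi_1(\Theta\setminus e)=\varphi(K^\circ)
\]
has rank $n-1\geq2$. We define $\psi$ as $\varphi$ followed by the retraction
onto $F$ which sends $z$ to an element $w\in F$, to be chosen below. Then (1)
holds.

The map $\psi$ pulls $H^1(F;\Q)$ back to the annihilator $W'\subseteq W$ of the
vector $\xi=[z]-[w]\in H_1(\Theta;\Q)$. As $W'$ has codimension one in $W$,
Lemma~\ref{lem:family}(1) gives, for each $q$, a nonzero element of $W'$ which
vanishes on $\Stab_\Lambda(q\inv H)$. It then vanishes on $K\cap q\inv Cq$ as
well, and (2) follows.

We choose $w$ so that $qW'\neq W'$ for all $q\in\Gamma\setminus K$. There are
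finitely many $q$ to consider modulo $\Lambda$.
\begin{itemize}
\item If $qW\neq W$, then $qW'=W'$ forces $W'=W\cap qW$. This confines $\xi$ to
at most one line.
\item If $qW=W$, then $q$ acts on $W$ with finite order, and neither as $1$ nor
as $-1$. The equality $qW'=W'$ makes $\xi$ an eigenvector of the dual map, which
confines $\xi$ to two proper subspaces.
\end{itemize}
As $w$ varies, $\xi$ runs over the integer points of an affine hyperplane which
misses the origin. These are not covered by finitely many proper linear
subspaces, so a suitable $w$ exists.

For $q\notin K$, let $\psi^q(\lambda)=\psi(q\inv\lambda q)$. This is a
surjection $\Lambda\to F$ which pulls $H^1(F;\Q)$ back to $qW'$. If its kernel
$N_q$ were contained in $\ker\psi$, then $\psi_{\restriction\Lambda}$ would
factor through $\psi^q$, giving $W'\subseteq qW'$. This is excluded, since these
spaces are distinct and have the same dimension. So $\psi(N_q)$ is a nontrivial
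normal subgroup of $F$.

The group $N$ is the intersection of the finitely many groups $N_q$, so it
contains their iterated commutator. In a non-abelian free group, the commutator
of two nontrivial normal subgroups is nontrivial. This proves (3).
\end{proof}

\subsection{A piece on which $\Lambda$ is transitive}

The next lemma is a variant of Marshall Hall's argument \cite{Hal}. We will
apply it with a prime number of points to force primitivity, as in \cite{Wil}.

\begin{lem}\label{lem:hall}
Let $F$ be a free group of finite rank at least $2$. Let $L_1,\dots,L_d$ be
finitely generated subgroups of infinite index and let $r\in F\setminus\{1\}$.
For every large enough integer, there is a transitive $F$-set of that
cardinality on which $r$ acts nontrivially and each $L_i$ has a fixed point.
\end{lem}
\begin{proof}
Fix a basis of $F$ and an element $s$ of it. In the infinite Schreier graph of
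$F/L_i$, take a finite connected subgraph containing loops that generate $L_i$,
and one marked $s$-edge not used by these loops. In the Cayley graph, take a
finite connected subgraph containing a path labelled $r$, and one marked
$s$-edge off this path. Complete each of these graphs to a finite $F$-set on the
same vertices. Add an $s$-cycle of arbitrary length on which the other
generators act trivially, and mark one of its $s$-edges.

Now permute cyclically the terminal vertices of the marked edges. This merges
the $s$-cycles containing them into a single cycle, so the resulting $F$-set is
transitive. The chosen loops and path are untouched.
\end{proof}

\begin{prop}\label{prop:piece}
For the cut of Proposition~\ref{prop:cut}, there is a piece on which $\Lambda$
acts transitively.
\end{prop}
\begin{proof}
Let $q_0=1,q_1,\dots,q_d$ represent $C\backslash\Gamma/K$. The groups
$L_i=\psi(K\cap q_i\inv Cq_i)$ are finitely generated and have infinite index.
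By cocompactness, $\mathcal S\setminus C$ is a finite union of double cosets
$C\gamma_1C,\dots,C\gamma_lC$, and no $\gamma_j$ lies in $K$.

Apply Lemma~\ref{lem:hall} with some $r\in\psi(N)\setminus\{1\}$ to get an
$F$-set $E$ of prime cardinality greater than $l$. The group $\psi(N)$ is normal
in $F$ and acts nontrivially on the primitive $F$-set $E$, so it is transitive
on $E$. Consider the coinduced $\Gamma$-set
\[
P=\{u:\Gamma\to E\ :\ u(q\kappa)=\psi(\kappa)\inv u(q)\text{ for all }q\in\Gamma,\ \kappa\in K\},
\]
with $(\gamma u)(q)=u(\gamma\inv q)$. It is a product of copies of $E$ indexed
by $\Gamma/K$, and $\lambda\in\Lambda$ acts on the coordinate $q$ by
$\psi(q\inv\lambda q)$. So $N$ is transitive on the coordinate $1$ and trivial
on the others. Its conjugates do the same for the other coordinates. Hence
$\Lambda$ is transitive on $P$.

For $i\geq1$ let $x_i\in E$ be fixed by $L_i$, and let $x_0\in E$ be arbitrary.
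Since $L_0$ is trivial, the formula $p(cq_i\kappa)=\psi(\kappa)\inv x_i$, for
$c\in C$ and $\kappa\in K$, defines a point $p\in P$ fixed by $C$. The values
$p(\gamma_j\inv)$ do not depend on $x_0$, because $\gamma_j\inv\notin K$. Choose
$x_0$ different from these $l$ values. Then $(\gamma_jp)(1)\neq p(1)$ for all
$j$, so $\Stab(p)\cap\mathcal S=C$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:cube}}

The implication $(2)\Rightarrow(3)$ is clear. Assume (3). The closure of a
normal subgroup of $\Gamma$ is normal in the infinite simple group $[\RR]$. So
$\Gamma$ is infinite and has no nontrivial normal subgroup which is finite or
abelian. This gives (1).

Assume (1). Take $K$, $H$, $\Lambda$, $F$ and $\psi$ from
Proposition~\ref{prop:cut}, let $m\geq2$ be the rank of $F$, and set
\[
c=1+\frac{m-1}{[\Gamma:K]}.
\]
Suppose that $\Cost(\RR)<c$. By \eqref{eq:cost}, there is a set $Y$ of measure
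slightly less than $1/[\Gamma:K]$ with $\Cost(\RR_Y)<m$. Let
$\theta:F\to[\RR_Y]$ be given by Theorem~\ref{thm:free} and let
$\beta=\theta\circ\psi$. We check the conditions of Theorem~\ref{thm:criterion}.

Condition (a) follows from Proposition~\ref{prop:cut}(1). For (b), the group
$\psi(N)$ is a nontrivial normal subgroup of $F$, so it is non-abelian. Choose
$\gamma_0\in N$ such that $r=\psi(\gamma_0)$ is a nontrivial element of $[F,F]$.
Then $\beta(\gamma_0)$ has infinite order, and $\beta(q\inv\gamma_0q)=1$ for
$q\notin K$. The finitely many elements $\psi(\delta)\inv r\psi(\delta)$, for
$\delta\in\Delta(\gamma_0)\cap K$, lie in $[F,F]$. Their common fixed set thus
has positive measure, and we take it as $Y_0$.

Condition (c) is Proposition~\ref{prop:piece}. Finally, $C$ is quasiconvex,
separable and of infinite index, so Lemma~\ref{lem:faithful} gives (d). This
proves (2).\qed

\subsection{Proof of Theorem \ref{thm:surface}}

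Write $\Gamma=\Gamma_g=\pi_1(S)$. A dense subgroup generates $\RR$ and contains
an element whose support has measure strictly between $0$ and $1$. Hence
$(2)\Rightarrow(3)$.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Free quotients of finite index subgroups would only allow us to reach cost $g$.
Instead, we prescribe almost all the generators of a large cover, and use a
bounded number of the remaining ones to satisfy its relator.

Let $T\subseteq S$ be an embedded one-holed torus and let $\omega\subseteq T$ be
a non-separating simple closed curve. Let $\Sigma$ be the tree dual to the lifts
of $\omega$ to the universal cover. Recall that every element of an ergodic full
group is a product of $k$ commutators. For $n\geq2k+3$, let $S_n\to S$ be the
cyclic cover of degree $n$ dual to a non-separating simple closed curve disjoint
from $T$. It has genus $g'=n(g-1)+1$. The preimage of $T$ consists of disjoint
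copies $T_i$, $i\in\Z/n$, which the deck group permutes by translation.

Let $K=\Lambda=\pi_1(S_n)$, with base point on $\partial T_0$. Let $o$ be the
vertex of $\Sigma$ containing the lifted base point. Let $H$ be the midpoint of
an edge at $o$ which corresponds to the copy $\omega_0\subseteq T_0$ of
$\omega$. Then $\mathcal S=\Stab(H)=C$ is the cyclic group carried by
$\omega_0$. As $\omega_0$ is non-separating, $(K,H)$ is a cut, and
$K^\circ=\pi_1(S_n\setminus\omega_0)$. The one-point $\Gamma$-set is a piece,
which gives (c). Lemma~\ref{lem:faithful} gives (d).

Choose a standard presentation of $K$ with $g'$ pairs of generators, such that
$n$ of the pairs are carried by the tori $T_i$ and all the pairs other than that
of $T_0$ lie in $K^\circ$. Sort the pairs into three kinds:
\begin{itemize}
\item the two \emph{trivial} pairs, carried by $T_0$ and $T_1$;
\item the $k$ \emph{closing} pairs, carried by $T_3,T_5,\dots,T_{2k+1}$;
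\item the remaining pairs, which we call \emph{free}.
\end{itemize}
We may arrange that the closing pairs come last in the relator. The free pairs
form a basis of a free subgroup $F\leq K^\circ$ of rank $m=2(g'-k-2)$.

As $n\to\infty$, the number $1+(m-1)/n$ tends to $2g-1$. Fix $n$ such that it
exceeds $\Cost(\RR)$. By \eqref{eq:cost}, there is $Y$ with $\mu(Y)<1/n$ and
$\Cost(\RR_Y)<m$. Define $\beta:K\to[\RR_Y]$ as follows. On $F$, it is an
injective homomorphism with dense image, given by Theorem~\ref{thm:free}. It
sends the trivial pairs to the identity. It sends the closing pairs to elements
whose $k$ commutators multiply to the inverse of the image of the rest of the
relator. Then $\beta$ is a homomorphism satisfying (a).

Let $q\in\Gamma\setminus K$. The homomorphism
$\gamma\mapsto\beta(q\inv\gamma q)$ kills the pairs carried by $T_i$ and
$T_{i+1}$ for some $i\neq0$. One of these two pairs is free, because $0$ and $1$
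are the only consecutive elements of $\{0,1,3,5,\dots,2k+1\}\subseteq\Z/n$. So
the kernel of this homomorphism meets $F$ in a nontrivial normal subgroup of
$F$. There are finitely many such subgroups, so their intersection contains an
element $\gamma_0\neq1$. Then $\beta(\gamma_0)$ has infinite order. Since
$\gamma_0\in K^\circ$, the set $\Delta(\gamma_0)\cap K$ is empty. Thus (b)
holds, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
We use planar duality as in \cite{CGMT}, together with the following theorem
from that paper: a locally finite measure-preserving Borel graph whose
components are infinite, and almost surely not two-ended, has a measurable
spanning subforest all of whose components are one-ended.

Give $S$ its cell structure with one vertex, $2g$ edges and one face. For
$x\in X$, let $S_x$ be the cover of $S$ whose $1$-skeleton is the Schreier graph
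of the orbit of $x$. Its faces are also indexed by this orbit. The dual graphs
of the surfaces $S_x$ therefore form a locally finite Borel graph on $X$ which
generates $\RR$. If its components are two-ended, then $\RR$ is hyperfinite
\cite{JKL} and has cost $1<2g-1$.

Otherwise, by ergodicity, the theorem above applies. In the resulting forest,
each face has a parent and finitely many descendants. For each face, select
measurably an edge of $S_x$ which it shares with its parent. Distinct faces
select distinct edges, so the selected edges have total measure $1$. Removing
them from the Schreier graphing leaves a graphing $\Psi$ of cost $2g-1$.

The edge selected by a face occurs exactly once on its boundary, and every other
selected edge on that boundary was selected by one of its children. By induction
on the number of descendants, each selected edge is homotopic in $S_x$, relative
to its endpoints, to a path in $\Psi$. So $\Psi$ generates $\RR$, and its loops
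at $x$ represent all of $\pi_1(S_x)=\Stab(x)$. As the action is not free, $\Psi$
is not a treeing. Hence $\Cost(\RR)<2g-1$.
\end{proof}

\end{document}
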